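\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oD}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rlo}{\underline{R}}
\newcommand{\Rup}{\overline{R}}

\begin{document}

\title[Martin representation of fractional caloric functions]{A short proof of the Martin representation and boundary regularity for fractional caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
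We give a short proof of the theorem of Armstrong, Bogdan, and Rutkowski on the Martin representation of nonnegative caloric functions of the fractional Laplacian, including the existence and H\"older continuity of the parabolic Martin kernel. The only boundary estimate we quote is the approximate factorization of the Dirichlet heat kernel. We construct the Martin kernel by applying Doeblin's argument to the midpoint of the stable bridge, and we obtain the representing measure from difference quotients in time. The proof covers all bounded $\kappa$-fat open sets, in particular the Lipschitz ones.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge 2$ and an index $\alpha\in(0,2)$. Let $\nu(x,y)=c_{d,\alpha}|x-y|^{-d-\alpha}$ be the jump kernel of the fractional Laplacian $\Delta^{\alpha/2}$, and let $(X_t,\mP^x)$ be the isotropic $\alpha$-stable process which it generates. Throughout, $D\subset\Rd$ is a nonempty bounded open set which is Lipschitz or, more generally, $\kappa$-fat; see Section~\ref{sec:geom}. We study nonnegative solutions of
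\[
\partial_t u=\Delta^{\alpha/2}u\quad\text{in }(0,T)\times D,\qquad u=g\quad\text{in }(0,T)\times D^c,
\]
where $0<T<\infty$. They are understood in the mean value sense of Definition~\ref{def:cal} and are called \emph{caloric functions}. For Lipschitz $D$, Armstrong, Bogdan, and Rutkowski \cite{ABR} represented every such function by its initial, boundary, and exterior data. Their theorem is the parabolic analogue of a result of Bogdan \cite{B99}. Smoother domains had been treated by Chan, G\'omez-Castro, and V\'azquez \cite{CGV}, and second order operators by Murata \cite{M}, among others. Our aim is a simpler proof of the theorem of \cite{ABR} and of the boundary regularity results on which it rests.

Let $\tau_D$ be the first exit time of $X$ from $D$, let $p_t^D$ be the Dirichlet heat kernel, and put
\[
S_t(y):=\mP^y(\tau_D>t),\qquad S:=S_1,\qquad G_D(x,y):=\int_0^\infty p_t^D(x,y)\,dt.
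\]
Choose $x_0\in D$ and $t_0>0$. Following \cite{ABR}, for $t>0$ and $x,y\in D$ we consider three ratios:
\begin{equation}\label{eq:kernels}
\eta_{t,y}(x):=\frac{p_t^D(x,y)}{S(y)},\qquad
\eta^{x_0}_{t,y}(x):=\frac{p_t^D(x,y)}{G_D(x_0,y)},\qquad
\widetilde\eta_{t,y}(x):=\frac{p_t^D(x,y)}{p_{t_0}^D(x_0,y)},
\end{equation}
with $1/\infty=0$. Their boundary values, denoted by the same symbols, are the \emph{parabolic Martin kernels}.

\begin{theorem}\label{th:limit}
For $t>0$, $x\in D$, and $Q\in\partial D$, each ratio in \eqref{eq:kernels} has a limit in $(0,\infty)$ as $D\ni y\to Q$. The limits are continuous in $(t,x)$. Moreover, $\eta_{1,Q}\approx S$ on $D$, and
\begin{equation}\label{eq:entrance}
\eta_{t+s,y}(x)=\int_D p_s^D(x,z)\,\eta_{t,y}(z)\,dz,\qquad s,t>0,\ x\in D,\ y\in\oD.
\end{equation}
\end{theorem}

All constants below may depend on $d$, $\alpha$, $\kappa$, and an upper bound for the diameter of $D$. Any further dependence is indicated.

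\begin{theorem}\label{th:holder}
Let $0<T_1<T_2<\infty$. For $t\in[T_1,T_2]$ and $x\in D$, the three functions in \eqref{eq:kernels} are H\"older continuous in $y\in\oD$. The H\"older constants depend on $T_1,T_2$, in addition on $x_0$ for $\eta^{x_0}$, and on $x_0,t_0$ for $\widetilde\eta$.
\end{theorem}

For Lipschitz sets, these statements contain \cite[Theorems~1.1 and~1.2]{ABR}. The existence of such limits was conjectured by Bogdan, Grzywny, and Ryznar \cite{BGR}. For $C^{1,1}$ sets, see Fern\'andez-Real and Ros-Oton \cite{FR}. The limit at the vertex of a cone was found by Bogdan, Palmowski, and Wang \cite{BPW} for Lipschitz cones, and by Bogdan, Knosalla, Le\.zaj, and Pilarczyk \cite{BKLP} for fat cones. The Green function estimate \cite[Theorem~1.4]{ABR}, from which the H\"older continuity is deduced in that paper, is a by-product here.

\begin{theorem}\label{th:green}
There is a constant $p_0>1$ such that for $1\le p<p_0$, with some $\sigma=\sigma(p)>0$ and $C=C(p,x_0)$,
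\[
\bigg\|\frac{G_D(y,\cdot)}{G_D(x_0,y)}-\frac{G_D(y',\cdot)}{G_D(x_0,y')}\bigg\|_{L^p(D)}\le C|y-y'|^\sigma,\qquad y,y'\in\oD.
\]
At boundary points the ratios are understood as limits.
\end{theorem}

To state the main theorem, for open $V\subset\Rd$ we introduce the \emph{lateral Poisson kernel}
\[
J^V(t,x,s,z):=\int_V p^V_{t-s}(x,y)\,\nu(y,z)\,dy,\qquad s<t,\ x\in V,\ z\in V^c.
\]

\begin{theorem}\label{th:repr}
Let $u$ be caloric in $(0,T)\times D$ and let $g$ be its restriction to $(0,T)\times D^c$. There is exactly one pair of nonnegative measures, $\mu_0$ on $D$ and $\mu$ on $[0,T)\times\partial D$, such that for $0<t<T$ and $x\in D$,
\begin{equation}\label{eq:repr}
\begin{split}
u(t,x)={}&\int_D p_t^D(x,y)\,\mu_0(dy)+\int_{[0,t)\times\partial D}\eta_{t-s,Q}(x)\,\mu(ds\,dQ)\\
&+\int_0^t\int_{D^c}J^D(t,x,s,z)\,g(s,z)\,dz\,ds.
\end{split}
\end{equation}
These measures satisfy
\begin{equation}\label{eq:finite}
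\int_D S\,d\mu_0<\infty,\qquad \mu([0,t]\times\partial D)<\infty\quad\text{for } t<T.
\end{equation}
Conversely, if \eqref{eq:finite} holds and $g\colon(0,T)\times D^c\to[0,\infty)$ makes the last integral finite, then \eqref{eq:repr}, extended by $g$, is caloric in $(0,T)\times D$.

If $u$ is caloric in $[0,T)\times D$, then $\mu_0(dy)=u(0,y)\,dy$. The singular caloric functions are precisely those given by \eqref{eq:repr} and \eqref{eq:finite} with $\mu_0=0$ and $g=0$.
\end{theorem}

This contains \cite[Theorems~6.3--6.5]{ABR}; see also Remark~\ref{rem:finite}. For the relation between caloric functions and distributional solutions we refer to Rutkowski \cite{R}.

Here is the plan of the proof. As in \cite{ABR}, we start from the two-sided estimate \eqref{eq:fact} of $p_t^D$ due to \cite{BGR}. By that estimate, the ratio $p_t^D(\cdot,y')/p_t^D(\cdot,y)$ is comparable to a constant when $t=|y-y'|^\alpha$. The ratio at time $2t$ is an average of the ratio at time $t$ over the midpoint of a bridge ending at $y$. Wherever the bridge starts, the law of its midpoint dominates a fixed multiple of the uniform law on a ball near $y$. Each doubling of time therefore shrinks the oscillation of the ratio by a fixed factor. This gives the limits and the H\"older continuity together, with no distinction between interior and boundary points. Next, for a caloric function $v$ vanishing outside $D$, we form the difference quotients $h^{-1}(v_s-P_h^Dv_{s-h})$. They are nonnegative and their potentials telescope. Multiplied by $S$, they converge to a measure which carries the initial and the boundary data at once.

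Thus we do not use the elliptic Martin kernel, sharp Green function estimates, the H\"older form of the boundary Harnack principle, eigenfunction expansions, or gradient estimates. Nor do we need the continuity of caloric functions or the convergence of Martin kernels of approximating domains. All of these enter the proof in \cite{ABR}.

The underlying devices are classical. Contraction by a common minorant is Doeblin's argument. See Birkhoff \cite{Bi} for contraction of ratios by positive kernels, and Champagnat and Villemonais \cite{CV} for killed processes. Ratios of $\alpha$-harmonic functions are treated scale by scale in \cite[Lemma~16]{B97}. The work closest in spirit to Section~\ref{sec:limits} is \cite{BKLP}, where \eqref{eq:fact} is combined with ergodicity of a rescaled semigroup, an approach which relies on the dilation invariance of the cone. Section~\ref{sec:repr} combines Hunt's approximation of excessive functions by potentials, see \cite[Chapter~II]{BG}, with Martin's compactness argument.

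Section~\ref{sec:prelim} collects the quoted facts and derives bounds for $\eta$. Theorem~\ref{th:limit} is proved in Section~\ref{sec:limits}, and Theorems~\ref{th:holder} and~\ref{th:green} in Section~\ref{sec:holder}. Section~\ref{sec:caloric} deals with the mean value property, and Section~\ref{sec:repr} completes the proof of Theorem~\ref{th:repr}.

\section{Preliminaries}\label{sec:prelim}

Sets, functions, and measures are Borel, and measures are nonnegative. The notation $f\lesssim g$ means $f\le Cg$ with a constant $C$, and $f\approx g$ means $f\lesssim g\lesssim f$. We write $U\subset\subset D$ if $U$ is open and $\overline U\subset D$.

\subsection{Geometry}\label{sec:geom}
We call $D$ \emph{$\kappa$-fat} if $D\cap B(y,r)$ contains a ball of radius $\kappa r$ whenever $y\in D$ and $0<r\le1$. By the interior cone property, a Lipschitz set is $\kappa$-fat with $\kappa>0$ determined by its Lipschitz constant and localization radius. For $0<t\le1$, take such a ball with $r=t^{1/\alpha}$, and let $B_t(y)$ be the concentric ball of half the radius. For $z\in B_t(y)$, scaling gives $S_t(z)\ge\mP^0(\tau_{B(0,\kappa/2)}>1)>0$. Hence
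\begin{equation}\label{eq:ball}
B_t(y)\subset D\cap B(y,t^{1/\alpha}),\qquad |B_t(y)|\approx t^{d/\alpha},\qquad S_t\gtrsim1\ \text{ on }B_t(y).
\end{equation}

\subsection{Potential theory}
For the standard facts below, see \cite[Section~2]{BGR} and \cite{BG}. The transition density of $X$ satisfies
\begin{equation}\label{eq:free}
p_t(x,y)\approx t\,\big(t\vee|x-y|^\alpha\big)^{-1-d/\alpha},\qquad t>0,\ x,y\in\Rd.
\end{equation}
In particular, $p_t(x,y)\lesssim t^{-d/\alpha}\wedge|x-y|^{-d}$, and
\begin{equation}\label{eq:shift}
p_t(x,z)\approx p_t(x,y)\approx p_{2t}(x,y)\qquad\text{if }|z-y|\le t^{1/\alpha}.
\end{equation}
For a bounded open set $V$, $x\in V$, and $y\in\Rd$, Hunt's formula defines
\[
p_t^V(x,y):=p_t(x,y)-\mE^x[p_{t-\tau_V}(X_{\tau_V},y);\,\tau_V<t]\ge0.
\]
We put $p_t^V(x,y):=0$ for $x\notin V$. On $(0,\infty)\times V\times V$ this kernel is positive, continuous, symmetric in $x,y$, and satisfies the Chapman--Kolmogorov equations. For $f\ge0$ and $x\in V$,
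\[
P_t^Vf(x):=\int_Vp_t^V(x,y)f(y)\,dy=\mE^x[f(X_t);\,\tau_V>t].
\]
In particular, $P_t^DS_r=S_{t+r}$. If $x\in U\subset\subset D$ and $y\in D$, then the strong Markov property gives
\begin{equation}\label{eq:hunt}
p_t^D(x,y)=p_t^U(x,y)+\mE^x[p^D_{t-\tau_U}(X_{\tau_U},y);\,\tau_U<t].
\end{equation}
By quasi-left continuity, $p^U\uparrow p^D$ as $U\uparrow D$. The Ikeda--Watanabe formula \cite{IW}, see \cite[(18)]{BGR}, states that for $f\ge0$ and $x\in V$,
\begin{equation}\label{eq:IW}
\mE^x[f(t-\tau_V,X_{\tau_V});\,\tau_V<t,\ X_{\tau_V-}\in V]=\int_0^t\int_{V^c}J^V(t,x,s,z)f(s,z)\,dz\,ds.
\end{equation}

Our only input on boundary behavior is the \emph{approximate factorization} for $\kappa$-fat sets:
\begin{equation}\label{eq:fact}
p_t^D(x,y)\approx S_t(x)\,p_t(x,y)\,S_t(y),\qquad 0<t\le1,\ x,y\in D,
\end{equation}
with a constant depending only on $d,\alpha,\kappa$. See \cite[Theorem~1]{BGR} and the paragraph following it.

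\subsection{Auxiliary estimates}
For Lipschitz sets the next bound appears in \cite[Lemma~B.2]{ABR}. We derive it directly from \eqref{eq:fact}.

\begin{lemma}\label{lem:surv}
There is a constant $\beta\in(0,1)$ such that $S_t(y)\lesssim t^{\beta-1}S(y)$ for $0<t\le1$ and $y\in D$.
\end{lemma}

\begin{proof}
Let $0<t\le r\le1$. By \eqref{eq:fact},
\begin{equation}\label{eq:s1}
S_r(y)\ge P_t^DS_r(y)\gtrsim S_t(y)\int_Dp_t(y,z)S_t(z)S_r(z)\,dz.
\end{equation}
On $B_r(y)$ we have $S_t\ge S_r\gtrsim1$ and $p_t(y,\cdot)\gtrsim tr^{-1-d/\alpha}$. Therefore
\begin{equation}\label{eq:s2}
rS_r(y)\gtrsim tS_t(y),\qquad y\in D.
\end{equation}
We feed this back into \eqref{eq:s1}. If $t\le s\le r$, then $S_tS_r\gtrsim s/r$ on $B_s(y)$, by \eqref{eq:ball} and \eqref{eq:s2}. Also, by \eqref{eq:free},
\[
p_t(y,z)\gtrsim t\int_t^r s^{-2-d/\alpha}\,\mathbf 1_{\{|z-y|^\alpha<s\}}\,ds.
\]
So \eqref{eq:s1}, Tonelli's theorem, and \eqref{eq:ball} give $rS_r(y)\gtrsim tS_t(y)\log(r/t)$. Hence there is a constant $L\ge4$ such that $tS_t\le\frac12LtS_{Lt}$ whenever $Lt\le1$. Let $n\ge0$ be the largest integer with $L^nt\le1$. Iterating $n$ times and then using \eqref{eq:s2} with $r=1$, we get $tS_t\lesssim2^{-n}S\le2t^\beta S$, where $\beta=\log2/\log L$.
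\end{proof}

Let $x,y\in D$. By \eqref{eq:fact} and Lemma~\ref{lem:surv},
\begin{equation}\label{eq:small}
S(x)\,p_t(x,y)\lesssim\eta_{t,y}(x)\lesssim t^{\beta-1}p_t(x,y)\lesssim t^\beta|x-y|^{-d-\alpha},\qquad 0<t\le1.
\end{equation}
Since $p_1\approx1$ on $D\times D$, we have $\eta_{1,y}\approx S$. Applying $P^D_{t-1}$ gives
\begin{equation}\label{eq:large}
\eta_{t,y}(x)\approx S_t(x)\le\int_Dp_t(x,z)\,dz\lesssim t^{-d/\alpha},\qquad t\ge1.
\end{equation}
Furthermore, $S_t\approx S$ for $t$ in any fixed interval $[T_1,T_2]\subset(0,\infty)$. For $t\le1$ this follows from Lemma~\ref{lem:surv}. For $t>1$ it holds because $S_t=P_1^DS_{t-1}\approx S\int_DS_{t-1}(z)\,dz$ and $D$ contains a ball of radius $\kappa$. By \eqref{eq:fact} and \eqref{eq:large}, with constants depending on $T_1,T_2$,
\begin{equation}\label{eq:mid}
\eta_{t,y}(x)\approx S(x),\qquad T_1\le t\le T_2.
\end{equation}

\section{Boundary limits of the heat kernel}\label{sec:limits}

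All our regularity results come from the following estimate.

\begin{proposition}\label{prop:key}
There is a constant $\theta\in(0,1/2)$ such that for $x,y,y'\in D$, $0<s\le1$, and $t\ge s$,
\begin{equation}\label{eq:key}
|\eta_{t,y'}(x)-\eta_{t,y}(x)|\lesssim\bigg(\frac{|y-y'|^\alpha}{s}\bigg)^{\theta}\eta_{t,y}(x)\qquad\text{if }|y-y'|^\alpha<s.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $t_*:=|y-y'|^\alpha>0$. For $t\ge t_*$ let
\[
R_t(x):=\frac{p_t^D(x,y')}{p_t^D(x,y)},\qquad \Rlo_t:=\inf_DR_t,\qquad \Rup_t:=\sup_DR_t,\qquad \omega(t):=\frac{\Rup_t-\Rlo_t}{\Rlo_t}.
\]
By \eqref{eq:fact} and \eqref{eq:shift}, $R_{t_*}(x)\approx S_{t_*}(y')/S_{t_*}(y)$ for all $x\in D$, so $\omega(t_*)\lesssim1$. By the Chapman--Kolmogorov equations,
\begin{equation}\label{eq:bridge}
R_{t+r}(x)=\int_DR_t(z)\,\frac{p_r^D(x,z)\,p_t^D(z,y)}{p_{t+r}^D(x,y)}\,dz,\qquad r>0,
\end{equation}
and the fraction is a probability density in $z$. Thus the intervals $[\Rlo_t,\Rup_t]$ decrease as $t$ grows, and so does $\omega$.

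Now let $r=t\le1/2$ and $z\in B:=B_t(y)$. We use \eqref{eq:fact}, then $S_t\ge S_{2t}$, \eqref{eq:ball}, \eqref{eq:shift}, and \eqref{eq:free}:
\[
\frac{p_t^D(x,z)\,p_t^D(z,y)}{p_{2t}^D(x,y)}
\approx\frac{S_t(x)S_t(y)}{S_{2t}(x)S_{2t}(y)}\;S_t(z)^2\;\frac{p_t(x,z)}{p_{2t}(x,y)}\;p_t(z,y)\gtrsim t^{-d/\alpha}.
\]
So, for a constant $\eps\in(0,1/4)$ and \emph{every} $x\in D$, the density in \eqref{eq:bridge} is at least $\eps\mathbf 1_B/|B|$. It follows that all values of $R_{2t}$ lie in the interval
\[
\frac{\eps}{|B|}\int_BR_t(z)\,dz+(1-\eps)\,[\Rlo_t,\Rup_t].
\]
As $\Rlo_{2t}\ge\Rlo_t$, we get $\omega(2t)\le(1-\eps)\,\omega(t)$. Iterating from $t_*$ yields $\omega(s)\lesssim(t_*/s)^\theta$, where $2^{-\theta}=1-\eps$.

Finally, let $t\ge s$. The interval $[\Rlo_s,\Rup_s]$ contains $R_t(x)$. It also contains $S(y')/S(y)$, which is the average of $R_1$ with respect to the probability density $\eta_{1,y}$. The quotient of these two numbers is $\eta_{t,y'}(x)/\eta_{t,y}(x)$, and so it differs from $1$ by at most $\omega(s)$.
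\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
By \eqref{eq:key} with $s=T_1\wedge1$ and by \eqref{eq:mid},
\begin{equation}\label{eq:etaholder}
|\eta_{t,y'}(x)-\eta_{t,y}(x)|\le C(T_1,T_2)\,|y-y'|^{\alpha\theta},\qquad t\in[T_1,T_2],\ x,y,y'\in D.
\end{equation}
(If $|y-y'|^\alpha\ge s$, then \eqref{eq:mid} alone suffices.) For $y\in D$, the function $\eta_{t,y}(x)$ is continuous in $(t,x)$. Hence $\eta$ extends to a jointly continuous function of $(t,y,x)\in(0,\infty)\times\oD\times D$. The estimates \eqref{eq:small}--\eqref{eq:mid}, \eqref{eq:key}, and \eqref{eq:etaholder} remain true for $y,y'\in\oD$. In particular, the extension is positive and $\eta_{1,Q}\approx S$. For $y\in D$, \eqref{eq:entrance} is the Chapman--Kolmogorov equation, and it extends to $y\in\oD$ by bounded convergence.

To treat the other two kernels, let
\[
\Gamma_y(x):=\int_0^\infty\eta_{t,y}(x)\,dt,\qquad y\in\oD,\ x\in D,
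\]
so that $\Gamma_y(x)=G_D(x,y)/S(y)$ for $y\in D$. By \eqref{eq:small}, \eqref{eq:large}, $d>\alpha$, and dominated convergence, $\Gamma_y(x)$ is finite, positive, and continuous in $y\in\oD\setminus\{x\}$. It remains to note that
\begin{equation}\label{eq:others}
\eta^{x_0}_{t,y}(x)=\frac{\eta_{t,y}(x)}{\Gamma_y(x_0)},\qquad
\widetilde\eta_{t,y}(x)=\frac{\eta_{t,y}(x)}{\eta_{t_0,y}(x_0)}.
\end{equation}
\end{proof}

\section{H\"older regularity}\label{sec:holder}

Only the normalization by the Green function requires more work. Integrating \eqref{eq:small} and \eqref{eq:large} in time, we obtain
\begin{equation}\label{eq:Gbound}
S(x)\,|x-y|^{\alpha-d}\lesssim\Gamma_y(x)\lesssim1+\int_0^1t^{\beta-1}p_t(x,y)\,dt.
\end{equation}
Let $y,y'\in\oD$ and $\rho:=|y-y'|\in(0,1)$. We take $s=\rho^{\alpha/2}$ and use \eqref{eq:key} for $t\ge s$ and \eqref{eq:small} for $t<s$:
\begin{equation}\label{eq:Gdiff}
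|\Gamma_{y'}(x)-\Gamma_y(x)|\lesssim\rho^{\alpha\theta/2}\,\Gamma_y(x)+\int_0^{\rho^{\alpha/2}}t^{\beta-1}\big(p_t(x,y)+p_t(x,y')\big)\,dt.
\end{equation}
The functions of $y$ considered below are bounded, so the restriction $\rho<1$ is harmless.

\begin{proof}[Proof of Theorem~\ref{th:holder}]
For $\eta$ the claim is \eqref{eq:etaholder}. For $\widetilde\eta$ it follows from \eqref{eq:etaholder}, \eqref{eq:others}, and \eqref{eq:mid}. For $\eta^{x_0}$ it suffices to show that $f(y):=1/\Gamma_y(x_0)$ is bounded and H\"older continuous on $\oD$. Here the constants may depend on $x_0$.

By \eqref{eq:Gbound}, $f(y)\lesssim|y-x_0|^{d-\alpha}\lesssim1$. Put $\gamma:=\alpha(\theta\wedge\beta)/2$ and $r:=\rho^{\gamma/(2d)}\in[\rho,1)$. If $y,y'\notin B(x_0,r)$, then $p_t(x_0,y)+p_t(x_0,y')\lesssim r^{-d}$, so \eqref{eq:Gbound} and \eqref{eq:Gdiff} give
\[
|f(y)-f(y')|\lesssim|\Gamma_{y'}(x_0)-\Gamma_y(x_0)|\lesssim r^{-d}\rho^\gamma=\rho^{\gamma/2}.
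\]
Otherwise $y,y'\in B(x_0,2r)$, and then $f(y)+f(y')\lesssim r^{d-\alpha}=\rho^{\gamma(d-\alpha)/(2d)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:green}]
Let $p_0:=d/(d-\alpha\beta)$. For $1\le p<p_0$ we have $b:=\beta-\frac d\alpha(1-\frac1p)>0$, and by scaling $t^{\beta-1}\|p_t(\cdot,y)\|_{L^p(\Rd)}=ct^{b-1}$. Minkowski's inequality applied to \eqref{eq:Gbound} and \eqref{eq:Gdiff} gives, with constants depending on $p$,
\[
\|\Gamma_y\|_{L^p(D)}\lesssim1,\qquad\|\Gamma_{y'}-\Gamma_y\|_{L^p(D)}\lesssim\rho^{\alpha(\theta\wedge b)/2}.
\]
The result follows, because $G_D(y,\cdot)/G_D(x_0,y)=f(y)\Gamma_y$ with $f$ as in the previous proof.
\end{proof}

\section{The space-time process and caloric functions}\label{sec:caloric}

\subsection{Caloric functions}
Let $0\le a<t<T$ and $x\in U\subset\subset D$. Under $\mP^x$, the space-time process $r\mapsto(t-r,X_r)$ leaves the cylinder $(a,T)\times U$ at the time $\tau:=\tau_U\wedge(t-a)$. For $u\ge0$ we put
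\[
\cM_{a,U}u(t,x):=\mE^xu(t-\tau,X_\tau).
\]

\begin{definition}\label{def:cal}
A function $u\colon(0,T)\times\Rd\to[0,\infty)$ is \emph{caloric in $(0,T)\times D$} if $u(t,x)=\cM_{a,U}u(t,x)$ whenever $0<a<t<T$ and $x\in U\subset\subset D$. A function $u\colon[0,T)\times\Rd\to[0,\infty)$ is \emph{caloric in $[0,T)\times D$} if this holds for $a=0$ as well. If in addition it vanishes on $\{0\}\times D$ and on $(0,T)\times D^c$, it is \emph{singular caloric}.
\end{definition}

In \cite{ABR} the mean value property is required for all relatively compact open space-time sets. Every such set lies in a relatively compact cylinder, so the two definitions agree by the strong Markov property. Since $X$ almost surely does not jump at the fixed time $t$, we also have
\begin{equation}\label{eq:nojump}
X_t\in\overline U\subset D\quad\text{almost surely on }\{\tau_U\ge t\}.
\end{equation}

\subsection{Mean values of potentials and Poisson integrals}
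Let $E:=[0,T)\times\oD$. We set $\eta_{t,y}(x):=0$ if $t\le0$ or $x\notin D$, and define the \emph{potential} of a measure $m$ on $E$ by
\[
Km(t,x):=\int_E\eta_{t-s,y}(x)\,m(ds\,dy),\qquad t<T,\ x\in\Rd.
\]
If $Km$ is finite, then \eqref{eq:mid} shows that $m$ is \emph{Radon}, that is, $m([0,r]\times\oD)<\infty$ for all $r<T$.

\begin{lemma}\label{lem:defect}
If $m$ is a Radon measure on $E$, $0\le a<t<T$, and $x\in U\subset\subset D$, then
\[
Km(t,x)=\cM_{a,U}Km(t,x)+\int_{[a,t)\times D}\frac{p^U_{t-s}(x,y)}{S(y)}\,m(ds\,dy).
\]
\end{lemma}

\begin{proof}
By Tonelli's theorem we may assume that $m$ is the unit mass at a point $(s,y)\in E$. Write $k=Km$. If $s\ge t$, all three terms vanish. If $s<a$, then \eqref{eq:entrance} gives $k(r,\cdot)=P^D_{r-a}k(a,\cdot)$ for $r>a$, and so $k(t,x)=\cM_{a,U}k(t,x)$ by the strong Markov property at $\tau$.

Let $a\le s<t$. Then
\[
\cM_{a,U}k(t,x)=\mE^x[\eta_{t-s-\tau_U,y}(X_{\tau_U});\,\tau_U<t-s].
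\]
For $y\in D$ the claim is \eqref{eq:hunt} divided by $S(y)$. For $y\in\partial D$ we apply the previous case with $s+\eps$ in place of $a$, where $0<\eps<t-s$:
\[
k(t,x)=\mE^x[\eta_{t-s-\tau_U,y}(X_{\tau_U});\,\tau_U\le t-s-\eps]+P^U_{t-s-\eps}\eta_{\eps,y}(x).
\]
As $\eps\to0$, the first term increases to $\cM_{a,U}k(t,x)$. The second is at most $C\eps^\beta\operatorname{dist}(U,\partial D)^{-d-\alpha}$ by \eqref{eq:small}, so it tends to $0$.
\end{proof}

For $g\colon(0,T)\times D^c\to[0,\infty)$ and $0<t<T$, let $Jg(t,x)$ be the last integral in \eqref{eq:repr} if $x\in D$, and let $Jg(t,x):=g(t,x)$ if $x\notin D$. We also put $Jg(0,\cdot):=0$.

\begin{lemma}\label{lem:ext}
We have $Jg(t,x)=\cM_{a,U}Jg(t,x)$ for $0\le a<t<T$ and $x\in U\subset\subset D$. If $u$ is caloric in $(0,T)\times D$ and $u=g$ on $(0,T)\times D^c$, then $Jg\le u$.
\end{lemma}

\begin{proof}
By \eqref{eq:IW}, $Jg(t,x)=\mE^xZ$, where $Z:=g(t-\tau_D,X_{\tau_D})\mathbf 1_{\{\tau_D<t,\,X_{\tau_D-}\in D\}}$. On $\{X_\tau\notin D\}$ we have $\tau=\tau_D$, $X_{\tau-}\in\overline U\subset D$, and, by \eqref{eq:nojump}, $\tau<t$ almost surely. Thus $Z=Jg(t-\tau,X_\tau)$ there. On $\{X_\tau\in D\}$ we have $\tau<\tau_D$, and by the strong Markov property the conditional expectation of $Z$ given the past up to $\tau$ is $Jg(t-\tau,X_\tau)$. This proves the first claim.

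For $a>0$, the mean value property of $u$ and \eqref{eq:IW} with $V=U$ give
\[
u(t,x)\ge\int_a^t\int_{D^c}J^U(t,x,s,z)\,g(s,z)\,dz\,ds.
\]
Letting $a\downarrow0$ and $U\uparrow D$, we get the second claim by monotone convergence.
\end{proof}

\section{Representation of caloric functions}\label{sec:repr}

\subsection{Functions vanishing outside $D$}
In this subsection $v$ is caloric in $(0,T)\times D$ and vanishes on $(0,T)\times D^c$. We write $v_t:=v(t,\cdot)$ for $t>0$ and $v_t:=0$ for $t\le0$. For $0<r<t<T$ and $x\in U\subset\subset D$, the mean value property reads
\begin{equation}\label{eq:mv}
v_t(x)=P^U_{t-r}v_r(x)+\mE^x[v(t-\tau_U,X_{\tau_U});\,\tau_U\le t-r].
\end{equation}
Dropping the last term and letting $U\uparrow D$, we see that
\begin{equation}\label{eq:super}
P^D_{t-r}v_r\le v_t,\qquad r<t<T.
\end{equation}
Therefore, for each $h>0$, the following formula defines a nonnegative measure on $E$, carried by $(0,T)\times D$:
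\[
m_h(ds\,dy):=\frac1h\big(v_s-P_h^Dv_{s-h}\big)(y)\,S(y)\,ds\,dy.
\]

\begin{lemma}\label{lem:exist}
There is a Radon measure $m$ on $E$ such that $v=Km$.
\end{lemma}

\begin{proof}
For $(t,x)\in(0,T)\times D$ and $r<t$, let $F(r):=P^D_{t-r}v_r(x)$. By \eqref{eq:super}, $F$ is nondecreasing and $F\le v_t(x)$. The last term in \eqref{eq:mv} is finite and $\tau_U>0$ almost surely, so this term tends to $0$ as $r\uparrow t$, by dominated convergence. Hence $F(t-)=v_t(x)$. Since $F=0$ on $(-\infty,0]$, for $0<r<t$ we have
\begin{equation}\label{eq:tele}
\int_{[0,r)\times\oD}\eta_{t-s,y}(x)\,m_h(ds\,dy)=\frac1h\int_0^r\big(F(s)-F(s-h)\big)\,ds=\frac1h\int_{r-h}^rF(s)\,ds.
\end{equation}
The right-hand side is at most $v_t(x)$. By \eqref{eq:mid}, the integrand on the left is bounded away from $0$. Thus $\sup_hm_h([0,r)\times\oD)<\infty$ for every $r<T$. Along some sequence $h\to0$, independent of $(t,x)$, the measures $m_h$ therefore converge vaguely on $E$ to a Radon measure $m$.

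The integrand in \eqref{eq:tele} is continuous on $[0,t)\times\oD$, and $m(\{r\}\times\oD)=0$ for all but countably many $r$. For such $r$ we may pass to the limit:
\[
\int_{[0,r)\times\oD}\eta_{t-s,y}(x)\,m(ds\,dy)=F(r-).
\]
Letting $r\uparrow t$, we get $Km(t,x)=F(t-)=v(t,x)$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $v=Km$, then $m_h\to m$ vaguely on $E$ as $h\to0$. In particular, $v$ determines $m$.
\end{lemma}

\begin{proof}
For $y\in\oD$ and $t>0$, consider the measure $N_{t,y}(dx):=\eta_{t,y}(x)S(x)\,dx$ on $D$. By \eqref{eq:entrance}, its mass is $\int_D\eta_{1+t,y}(x)\,dx$. This expression is continuous in $(t,y)\in[0,\infty)\times\oD$ by bounded convergence, and it equals $S_{1+t}(y)/S(y)$ for $y\in D$. So for all $y\in\oD$ the mass is at most $1$ and tends to $1$ as $t\to0$. By \eqref{eq:small}, the mass outside any fixed neighborhood of $y$ is $O(t^\beta)$. Hence
\begin{equation}\label{eq:delta}
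N_{t,y}\to\delta_y\quad\text{weakly on }\oD\text{ as }t\to0.
\end{equation}

Since $v$ is finite, $m$ is Radon, and \eqref{eq:entrance} gives
\[
v_s-P_h^Dv_{s-h}=\int_E\mathbf 1_{\{r<s\le r+h\}}\,\eta_{s-r,y}\,m(dr\,dy).
\]
Let $\psi\in C_c(E)$, extended by $0$ to times $s\ge T$. By Fubini's theorem,
\[
\int_E\psi\,dm_h=\int_E\bigg[\frac1h\int_0^h\int_D\psi(r+t,x)\,N_{t,y}(dx)\,dt\bigg]m(dr\,dy).
\]
The bracket is bounded by $\|\psi\|_\infty$ and vanishes outside a compact subset of $E$ independent of $h$. By \eqref{eq:delta} and the uniform continuity of $\psi$, it tends to $\psi(r,y)$ as $h\to0$. The lemma follows by dominated convergence.
\end{proof}

\subsection{General caloric functions}

\begin{proof}[Proof of Theorem~\ref{th:repr}]
By Lemma~\ref{lem:ext}, $v:=u-Jg$ is nonnegative, caloric in $(0,T)\times D$, and zero on $(0,T)\times D^c$. By Lemma~\ref{lem:exist}, $v=Km$ with $m$ Radon. Since $v$ is finite and caloric, the integral in Lemma~\ref{lem:defect} vanishes whenever $a>0$. As $p^U_{t-s}>0$ on $U\times U$, we get $m([a,t)\times U)=0$, and so $m((0,T)\times D)=0$. Therefore
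\begin{equation}\label{eq:split}
m(ds\,dy)=\delta_0(ds)\,S(y)\,\mu_0(dy)+\mu(ds\,dy),
\end{equation}
with $\mu_0$ on $D$ and $\mu$ on $[0,T)\times\partial D$. For measures related by \eqref{eq:split}, formula \eqref{eq:repr} says that $v=Km$, and \eqref{eq:finite} says that $m$ is Radon. This proves existence, and Lemma~\ref{lem:unique} gives uniqueness.

Conversely, assume \eqref{eq:finite} and define $m$ by \eqref{eq:split}. The first integral in \eqref{eq:repr} is finite by \eqref{eq:mid}, and the second by \eqref{eq:small} and \eqref{eq:large}. If $Jg$ is finite, then $Km+Jg$ is caloric in $(0,T)\times D$ by Lemmas~\ref{lem:defect} and~\ref{lem:ext}. If $\mu_0=0$, then Lemma~\ref{lem:defect} gives the mean value property of $Km$ also for $a=0$, so $Km$ is singular caloric.

Finally, let $u$ be caloric in $[0,T)\times D$. The functions $u$ and $Km+Jg$ agree at positive times, and the latter vanishes at time $0$. Comparing the identity $u=\cM_{0,U}u$ with Lemmas~\ref{lem:defect} and~\ref{lem:ext} for $a=0$, we obtain
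\[
\mE^x[u(0,X_t);\,\tau_U\ge t]=\int_Dp_t^U(x,y)\,\mu_0(dy).
\]
By \eqref{eq:nojump}, the left-hand side lies between $P_t^Uu(0,\cdot)(x)$ and $P_t^Du(0,\cdot)(x)$. Letting $U\uparrow D$, we see that \eqref{eq:repr} also holds with $u(0,y)\,dy$ in place of $\mu_0$. By uniqueness, the two measures coincide. In particular, if $u$ is singular caloric, then $\mu_0=0$ and $g=0$.
\end{proof}

\begin{remark}\label{rem:finite}
The measures are called bounded in \cite[Theorem~6.5]{ABR}. This has to be read in the sense of \eqref{eq:finite}, which cannot be improved. For instance, for $Q\in\partial D$ the infinite measure $\mu=(T-s)^{-1}ds\otimes\delta_Q$ represents a singular caloric function, and no other measure represents the same function.
\end{remark}

\begin{remark}
The measure $\mu_0$ is the initial trace of $u$: as $\eps\to0$, the measures $S(x)u(\eps,x)\,dx$ on $D$ converge weakly on $\oD$ to $m(\{0\}\times\cdot\,)$. Indeed, the part coming from $Km$ has this limit by \eqref{eq:delta}, since $m((0,\eps)\times\oD)\to0$. For the part coming from $Jg$, fix $t\in(0,T)$. By \eqref{eq:mid} and the finiteness of $Jg(t,x_0)$, for $\eps<t/2$ we have
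\[
\int_DS(x)Jg(\eps,x)\,dx\le CP^D_{t-\eps}[Jg(\eps,\cdot)](x_0)=C\int_0^\eps\int_{D^c}J^D(t,x_0,s,z)\,g(s,z)\,dz\,ds\to0,
\]
where $C=C(t,x_0)$.
\end{remark}

\end{document}
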